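\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.6cm]{geometry}

\newtheorem{theo}{Theorem}
\newtheorem{pro}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\newenvironment{proof}{\par\medskip\noindent\textbf{Proof}\par\smallskip\noindent}{\par\hfill$\blacksquare$\par\medskip}
\newcommand{\step}[1]{\par\medskip\noindent\emph{#1}\ }
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cD}{\mathcal D}
\newcommand{\cB}{\mathcal B}
\newcommand{\cK}{\mathcal K}
\newcommand{\cH}{\mathcal H}
\newcommand{\EE}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\RR}{\mathbb R}
\newcommand{\un}{\mathbf 1}
\newcommand{\dep}{\operatorname{dep}}
\newcommand{\osc}{\operatorname{osc}}
\newcommand{\na}{\nabla}
\newcommand{\eps}{\varepsilon}

\title{Sharp cooling and sampling schemes for finding\\ generalized means on compact manifolds}
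\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Arnaudon and Miclo introduced a Brownian motion with jumps which finds the generalized means of a probability measure on a compact manifold. They proved convergence at inverse temperature $c^{-1}\ln(1+t)$, for $c$ above the Holley--Kusuoka--Stroock constant and with observations arriving at rate $1+t$. We show, for every continuous cost, that the true threshold for $c$ is Hajek's constant and that a polylogarithmic rate of observations suffices. We obtain the exact exponent of the error probability and an integral test at the threshold. If the cost is smooth, or is regularized slowly enough, any rate much larger than $(\ln t)^2$ works, and this is optimal. The method also proves the conjecture of Arnaudon and Miclo on their geodesic algorithm for $p$-means, with no assumption on the measure.
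\end{abstract}

{\small\noindent\textbf{Keywords:} simulated annealing, homogenization, intrinsic means, critical depth, Harnack inequality, large deviations.

\noindent\textbf{MSC2020:} first: 60J76, secondary: 58J65, 60F10, 62L20, 90C26.}

\section{Introduction}

This paper determines how fast the algorithm of Arnaudon and Miclo \cite{AM} can be cooled, and how few observations it needs, if it is to find the generalized means of a probability measure.

Let $M$ be a compact connected Riemannian manifold without boundary, with dimension $d$, distance $\rho$ and normalized volume $\lambda$. Given a probability measure $\nu$ on $M$ and a continuous cost $\kappa:M\times M\to\RR$, the generalized means are the elements of the set $\cM$ of global minima of
\[
U(x)=\int\kappa(x,y)\,\nu(dy).
\]
The measure $\nu$ is known only through independent observations $(Y_n)$. Let $H_\delta=e^{\delta\Delta/2}$ be the heat semigroup, and put $\kappa_\delta(\cdot,y)=H_\delta\kappa(\cdot,y)$ and $U_\delta=H_\delta U$. The algorithm $X$ depends on two positive continuous schemes $\alpha,\delta$ and on the inverse temperature
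\[
\beta_t=c^{-1}\ln(1+t),\qquad c>0 .
\]
It jumps at rate $1/\alpha_t$ and is a Brownian motion in between. At a jump time $t$ it reads a new observation $Y_n$ and follows the flow of $-\frac12\na\kappa_{\delta_t}(\cdot,Y_n)$ for a duration $\alpha_t\beta_t$. We write $m_t$ for the law of $X_t$, and say that $X$ \emph{finds} $\cM$ if $m_t[\cN]\to1$ for every neighborhood $\cN$ of $\cM$.

The elevation of a path is the maximum of $U$ along it. Let $U(x,y)$ be the infimum of the elevations of the paths from $x$ to $y$. The main theorem of \cite{AM} states that $X$ finds $\cM$ when $\alpha_t=1/(1+t)$, $\delta_t=1/\ln(2+t)$ and
\[
c>b(U)=\max_{y}\,\big(U(x_0,y)-U(y)\big)\qquad(x_0\in\cM).
\]
This is the spectral gap constant of Holley, Kusuoka and Stroock \cite{HKS}. Following Hajek \cite{Ha}, define instead
\[
\dep(z)=\inf\{U(z,z')-U(z):U(z')<U(z)\},\qquad h(U)=\sup_{z\notin\cM}\dep(z),
\]
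with $\dep=+\infty$ on $\cM$, and $h(U)=0$ if $\cM=M$. One has $h(U)\le b(U)$. For a symmetric double well, $h(U)=0<b(U)$.

Hajek proved that $c\ge h(U)$ is necessary and sufficient for annealing on a finite set. Diffusions with smooth potentials are studied in \cite{HS,Mi}. It was anticipated in \cite[Section 2.1]{AM2} that $b(U)$ is not critical for the jump algorithms either. The analyses of these algorithms, in \cite{AM,AM2} and on graphs in \cite{GGR}, use polynomially growing jump rates. Recent results on discretized annealing similarly use polynomially decreasing steps. Tang and Zhou \cite{TZ} bound the probability of an error $r$ with the exponent $\min\{r/c,(1-b(U)/c)/2\}$ for nondegenerate potentials. Wang and Zhu \cite{WZ} reach the exponent $r/c$ for smooth potentials on $\RR^d$, under a hypothesis which excludes non-global wells of positive depth.

Our first result keeps the regularization of \cite{AM} and makes no further assumption on $\kappa$ or $\nu$.

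\begin{theo}\label{t1}
Let $\delta_t=1/\ln(2+t)$ and $\alpha_t=O((\ln t)^{-3d-11})$, and let $m_0$ be arbitrary.

\noindent(i) If $c>h(U)$, then $X$ finds $\cM$. More precisely, for every $r>0$,
\begin{equation}\label{rate}
m_t[U\ge\min U+r]\le t^{-r/c+o(1)},
\end{equation}
with equality when $r<\min\{c,\osc U\}$.

\noindent(ii) If $c<h(U)$, then with positive probability $X$ eventually stays outside a fixed neighborhood of $\cM$.
\end{theo}

The scheme $\alpha_t=1/(1+t)$ is covered. It consumes about $t^2/2$ observations up to time $t$, whereas $t^{1+o(1)}$ are now enough.

Suppose next that $c=h(U)>0$. The points of depth $c$ lie at the bottom of finitely many \emph{critical wells} $\Omega_1,\dots,\Omega_n$ (see Lemma \ref{depth}). Here $\Omega_i$ is a connected component of $\{U<u_i+c\}$ and $u_i=\min_{\Omega_i}U$. For $r>0$, put $A_i=\Omega_i\cap\{U<u_i+r\}$ and
\[
\gamma_i(t)=\inf_f\ \int|\na f|^2e^{-\beta_tU_{\delta_t}}\,d\lambda\Big/\int_{A_i}e^{-\beta_tU_{\delta_t}}\,d\lambda ,
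\]
where $f$ ranges over the Lipschitz functions equal to $1$ on $A_i$ and to $0$ on $\{U\le u_i-r\}$.

\begin{theo}\label{t2}
Take the schemes of Theorem \ref{t1} with $c=h(U)>0$. Assume that the $u_i$ are distinct, and fix $r$ small enough. For any $m_0$, $X$ finds $\cM$ if and only if $\int^\infty\gamma_i(t)\,dt=\infty$ for every $i$. Both alternatives occur for smooth costs.
\end{theo}

So Hajek's condition $c\ge h(U)$ can fail at its endpoint. A test of the same capacity-over-mass form governs the crossings of a diffusion between two global wells in \cite[Theorem 2.6]{WZ}.

If the regularization may be chosen, the threshold for the rate of observations can be identified, and it does not depend on the dimension.

\begin{theo}\label{t3}
(i) Assume that $\alpha_t(\ln t)^2\to0$. There is a scheme $\delta_t\to0$, depending only on $M$ and $\alpha$, such that \eqref{rate} holds for all continuous $\kappa$, all $\nu$ and $m_0$, and all $c>h(U)$. If $\kappa$ is smooth, any scheme $\delta_t\to0$ can be used.

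\noindent(ii) For every $\vartheta>0$ there are a smooth cost and a measure $\nu$ on the circle with the following property. If $\alpha_t=\vartheta\beta_t^{-2}$ for large $t$, then for all $c\ge h(U)$, all schemes $\delta_t\to0$ and all $m_0$, we have $m_t[\cN]\to0$ for some neighborhood $\cN$ of $\cM$.
\end{theo}

The regime in (ii) is the one considered by Kushner \cite{Ku}, where the noise of the observations changes the quasipotential.

For $\kappa=\rho^p$ with $p\ge1$, a simpler \emph{geodesic algorithm} is proposed in \cite{AM2}. It uses no regularization and jumps from $x$ to $\exp_x(\frac p2\alpha_t\beta_t\rho^{p-2}(x,Y_n)\overrightarrow{xY_n})$. Conjecture 1.1 of \cite{AM2} asserts that it finds $\cM$ when $\nu$ has a H\"older density, $\alpha_t$ is a suitable negative power of $1+t$ and $c$ is large enough. It is proved there on the circle. We obtain it on every $M$, in a stronger form.

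\begin{cor}\label{geo}
For every $p\ge1$ and every $\nu$, Theorem \ref{t1} and the criterion of Theorem \ref{t2} hold for the geodesic algorithm, with $U$ in place of $U_{\delta_t}$.
\end{cor}

Two questions are not settled here. One is the critical case when several critical wells have the same bottom value. The other is the best exponent in Theorem \ref{t1} for nonsmooth costs and $\delta_t=1/\ln(2+t)$: the value $3d+11$ is not optimized, and $2$ is not sufficient.

The proof in \cite{AM} needs the homogenization error to be smaller than the spectral gap, which is exponentially small in $\beta$. Our main tool, Proposition \ref{comp}, compares $X$ with a reversible diffusion over exponentially long times under an error which is only polynomially small in $\beta$. It is an analogue of the entrywise perturbation bounds for finite Markov chains \cite{TVW}. Its proof combines a truncation in the manner of Boccardo and Gallou\"et \cite{BG} with a Duhamel argument of the kind used in \cite{BJ}. Freezing the temperature on a final time interval is also done in \cite{WZ}. Theorem \ref{t3} rests on a balance of fluxes in the spirit of \cite{FW,CK}, and on a Sard-type argument as in \cite{FFR}.

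Section 2 establishes the comparison. Theorem \ref{t1} is proved in Section 3 and Theorem \ref{t2} in Section 4, in a generality which includes Corollary \ref{geo}. Section 5 proves Theorem \ref{t3}.

\section{Regularity estimates}

In this section $K$ is a large parameter, $\tau=K^{-2}$, and $W$ is a Lipschitz function with $|\na W|\le K$. Let $\mu$ be the probability density proportional to $e^{-W}$; we identify densities with measures. Put
\[
\cB=-\tfrac12\langle\na W,\na\,\cdot\,\rangle,\qquad L=\tfrac12\Delta+\cB .
\]
The semigroup $P_t=e^{tL}$ is self-adjoint in $\mathbb L^2(\mu)$. Its kernel with respect to $\lambda$ is denoted by $k_t(x,y)$.

Call a measurable function $g>0$ \emph{tame} if $g(x)\le Ag(x')$ whenever $\rho(x,x')\le1/K$, for a constant $A$ independent of $K$. The constants $C$ below depend only on $M$ and on the constants $A$ involved. The density $\mu$ is tame, and so are products and inverses of tame functions. A tame function satisfies
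\begin{equation}\label{tame}
g(x)\le A^{1+K\rho(x,x')}g(x'),\qquad \sup g\le CK^d\lambda[g].
\end{equation}
Fix $\theta=(2d+4)/(2d+5)$ and set
\[
Du(x)=|\na u(x)|+K^{-\theta}\sup_{0<|\xi|\le1/K}\frac{|u(\exp_x\xi)-u(x)-\langle\na u(x),\xi\rangle|}{|\xi|^{1+\theta}} .
\]

We use three classical local estimates. Their constants are uniform because, on a ball of radius $O(1/K)$ dilated by the factor $K$, the drift is bounded and $\mu$ is comparable to a constant.

First, by Moser's Harnack inequality \cite{Mo}, a nonnegative solution of $\partial_tu=Lu$ on $(0,\infty)\times M$ satisfies
\begin{equation}\label{harnack}
u_t(x)\le Cu_{t+\tau}(x')\qquad(t\ge\tau,\ \rho(x,x')\le1/K).
\end{equation}
Apply this to $k_t(x,\cdot)/\mu$, average over a ball and use reversibility. This gives
\begin{equation}\label{kernel}
k_t(x,y)\le CK^d\min\{1,\mu(y)/\mu(x)\}\qquad(t\ge\tau).
\end{equation}

Second, by the interior $W^{2,q}$ estimate and Morrey's inequality,
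\begin{equation}\label{elliptic}
Du(x)\le C\sup_{B(x,2/K)}\big(|\na u|+K^{-1}|\Delta u|\big).
\end{equation}
The right side also bounds $K^{-\theta}$ times the $\theta$-H\"older constant of $|\na u|$ on $B(x,1/K)$.

Third, for $g$ tame and $0<s\le16\tau$,
\begin{equation}\label{short}
C^{-1}g\le P_sg\le Cg,\qquad DP_sg\le CK^{-\theta}s^{-(1+\theta)/2}g .
\end{equation}
Indeed, Girsanov's theorem and the Gaussian upper bound for the heat kernel show that $\int e^{aK\rho(x,y)}k_s(x,y)\,\lambda(dy)$ is bounded for each fixed $a$. The first part then follows from \eqref{tame} and Jensen's inequality. The second is the interior parabolic $C^{1,\theta}$ estimate \cite{Li} at scale $\sqrt s$; for larger $|\xi|$ the gradient bound suffices.

The next two lemmas hold at all large times, and the spectral gap does not appear in them.

\begin{lem}\label{time}
Let $g$ be tame and $u_t=P_tg$. Then $u_t$ is tame, uniformly in $t\ge0$, and
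\[
|Lu_t|\le CK^{d+2}\,u_t/t\qquad(t\ge16\tau).
\]
\end{lem}
\begin{proof}
Applying $P_t$ to \eqref{short} gives $u_{t+\tau}\le Cu_t$. With \eqref{harnack} for $t\ge\tau$, and \eqref{short} for $t\le\tau$, this proves the first claim.

Normalize $\min g=1$ (or $\inf g=1$), so that $1\le u_s\le e^{CK}$. Fix $t\ge16\tau$ and $y\in M$, and let $I=[t/2,3t/4]$. By the spectral theorem and \eqref{kernel}, the function
\[
F(z)=\int k_\tau(y,\cdot)\,P_{z-\tau}g\,d\lambda
\]
is holomorphic and bounded by $e^{CK}$ on $\{\Re z>\tau\}$. For real $z$ it equals $u_z(y)$. We claim that
\begin{equation}\label{BV}
\int_I|\partial_s\ln u_s(y)|\,ds\le CK^2 .
\end{equation}
This is clear if $|F'|\le1/t$ on $I$. Otherwise choose $t_0\in I$ with $|F'(t_0)|>1/t$. By Cauchy's estimate, $|F'|\le e^{CK}/t$ on the disc of center $t_0$ and radius $3t/8$. By Jensen's formula, $F'$ has at most $CK$ zeros in the concentric disc of radius $t/4$, which contains $I$. So $I$ splits into at most $CK$ intervals on which $\ln F$ is monotone. On each of them $\ln F$ varies by at most $CK$, and \eqref{BV} follows.

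For $s\in I$ and $\rho(y,y')\le1/K$, \eqref{harnack} and tameness give
\[
k_{t-s}(x,y)u_s(y)\le Ck_{t-s+\tau}(x,y')u_s(y').
\]
Averaging over $y'$ bounds the left side by $CK^du_{t+\tau}(x)\le CK^du_t(x)$. Since $Lu_t=P_{t-s}\partial_su_s$, we get
\[
|Lu_t(x)|\le CK^du_t(x)\int|\partial_s\ln u_s(y)|\,\lambda(dy).
\]
Average over $s\in I$ and use \eqref{BV}.
\end{proof}

\begin{lem}\label{flux}
Let $u,\varphi$ be tame functions in the domain of $L$, with $|Lu|\le\eta u$ and $|L\varphi|\le\eta\varphi$. Then
\[
\varphi\mu\,Du\le CK^{d-1}\eta\,\mu[\varphi u].
\]
\end{lem}
\begin{proof}
Put $\pi=\varphi\mu$ and $E=\eta\mu[\varphi u]$. Let $N$ be the maximum of $\pi|\na u|$, attained at $z$. By \eqref{tame}, $\pi|Lu|\le CK^dE$, so $\pi|\Delta u|\le CK^dE+KN$. Hence $\pi Du\le C(N+K^{d-1}E)$ by \eqref{elliptic}. It remains to prove $N\le CK^{d-1}E$, and we may assume that $N>K^{d-1}E$.

Let $G=|\na u(z)|=N/\pi(z)$. Then $|\na u|+K^{-1}|\Delta u|\le CG$ on $B(z,2/K)$. By the H\"older estimate, there is a ball $B$ of center $z$ and radius $1/(CK)$ on which $|\na u|\ge G/2$ and $u$ takes its values in an interval $I\subset(0,\infty)$ of length $G/K$. Choose a concave $C^2$ function $\Phi$ on $\RR_+$ with $\Phi(0)=0$, $0\le\Phi'\le1$, and $\Phi''\le-K/(2G)$ on $I$. Self-adjointness gives
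\[
\tfrac12\mu\big[\varphi\,|\Phi''(u)|\,|\na u|^2\big]=\mu[\varphi\,\Phi'(u)Lu]-\mu[\Phi(u)L\varphi]\le2E .
\]
The contribution of $B$ to the left side is at least $C^{-1}\pi(z)K^{-d}KG=C^{-1}K^{1-d}N$.
\end{proof}

One consequence is that, for every bounded $g$,
\begin{equation}\label{flat}
\mu\,|\na P_tg|\le CK^{2d+1}t^{-1}\sup(\mu|g|)\qquad(t\ge16\tau).
\end{equation}
To see this, normalize $\sup(\mu|g|)=1$. Then apply both lemmas, with $\varphi=1$, to the tame functions $g+2/\mu$ and $2/\mu$.

We now consider a Markov process $X$ with generators $\frac12\Delta+J_t$, where
\begin{equation}\label{gen}
J_tf(x)=\frac1{\alpha_t}\int\big(f(\exp_x\xi_t(x,y))-f(x)\big)\,\nu(dy)
\end{equation}
and $\xi_t(x,y)\in T_xM$ is measurable. Write $v_t(x)=\alpha_t^{-1}\int\xi_t(x,y)\,\nu(dy)$ for the mean drift.

\begin{pro}\label{comp}
Assume that on $[0,S]$ we have $|\xi_t|\le\alpha_tK\le1/K$ and, almost everywhere on $M$,
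\[
|v_t+\tfrac12\na W|+K(\alpha_tK^2)^\theta\le\eps .
\]
There is a constant $C$ such that the following holds for all $x\in M$.

\noindent(a) If $\eps\le K^{-2d-2}/C$, $S\le e^K$ and $g=e^{-K\rho(\cdot,B)}$ for a nonempty set $B$, then
\[
\tfrac12P_Sg(x)\le\EE_x[g(X_S)]\le2P_Sg(x).
\]
(b) If $\eps\le K/C$ and $g$ is tame, then $\big|\ln\EE_x[g(X_S)]-\ln P_Sg(x)\big|\le C\eps K(S+\tau)$.
\end{pro}
\begin{proof}
For bounded $f$, Dynkin's formula gives $\EE_x[f(X_t)]=H_tf(x)+\int_0^t\EE_x[J_sH_{t-s}f(X_s)]\,ds$. We also have $P_tg=H_tg+\int_0^tH_{t-r}\cB P_rg\,dr$. Apply the first identity to $g$ at time $t$ and to $\cB P_rg$ at time $t-r$, integrate in $r$, and add. We obtain
\[
\EE_x[g(X_t)]-P_tg(x)=\int_0^t\EE_x[(J_s-\cB)P_{t-s}g(X_s)]\,ds .
\]
By the definition of $D$, $|(J_s-\cB)u|\le\eps Du$ almost everywhere. The law of $X_s$ is absolutely continuous for $s>0$, so
\begin{equation}\label{duhamel}
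|\EE_x[g(X_t)]-P_tg(x)|\le\eps\int_0^t\EE_x[DP_{t-s}g(X_s)]\,ds .
\end{equation}

\step{Part (a).} The functions $P_te^{-K\rho(\cdot,B)}$ are tame with a constant $A$ depending only on $M$. Let $\pi^*$ be the probability density proportional to $e^{-(1+\ln A)K\rho(x,\cdot)}$. Put
\[
\varphi_s=P_{s+16\tau}(\pi^*/\mu),\qquad\pi_s=\varphi_s\mu .
\]
These functions are uniformly tame, and $\pi_t[g]=\pi^*[P_{t+16\tau}g]$. By \eqref{tame} and \eqref{short}, $P_tg(x)\le C\pi_t[g]$ for every tame $g$. By the choice of $\pi^*$, we also have $\pi_t[g]\le CP_tg(x)$ when $g=e^{-K\rho(\cdot,B)}$.

Let $g$ be tame, and note that $\mu[\varphi_sP_{t-s}g]=\pi_t[g]$. If $t-s\ge16\tau$, Lemmas \ref{time} and \ref{flux} give
\[
\pi_s\,DP_{t-s}g\le CK^{2d+1}\Big(\frac1{t-s}+\frac1{s+16\tau}\Big)\pi_t[g].
\]
If $t-s<16\tau$, then \eqref{short} and \eqref{tame} give the bound $CK^{d-\theta}(t-s)^{-(1+\theta)/2}\pi_t[g]$ instead. For $t\le e^K$, the integral of these bounds over $s\in[0,t]$ is at most $CK^{2d+2}\pi_t[g]$.

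The quantity $\Theta=\sup_{s\le S}\EE_x[1/\pi_s(X_s)]$ is finite, and \eqref{duhamel} yields
\[
|\EE_x[g(X_t)]-P_tg(x)|\le C\eps K^{2d+2}\,\Theta\,\pi_t[g].
\]
Take $g=1/\pi_t$, for which $\pi_t[g]=1$. We get $\Theta\le C+C\eps K^{2d+2}\Theta$, so $\Theta\le C$ when $\eps K^{2d+2}$ is small enough. Taking next $g=e^{-K\rho(\cdot,B)}$ proves (a).

\step{Part (b).} Let now $\Theta=\sup_{t\le\tau\wedge S}\sup_x\EE_x[g(X_t)]/g(x)$. By \eqref{short} and \eqref{duhamel}, the left side of \eqref{duhamel} is at most $C\eps K^{-1}\Theta g(x)$ for $t\le\tau$. Hence $\Theta\le C$, and $\EE_x[g(X_t)]=(1+O(\eps/K))P_tg(x)$ for $t\le\tau$. This holds from any starting time, and uniformly for the functions $P_sg$. Iterate over at most $1+S/\tau$ steps.
\end{proof}

\section{Proof of Theorem \ref{t1}}

We begin with two properties of the depth. For $s>0$, let $\cD_s=\{\dep\ge s\}$.

\begin{lem}\label{depth}
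(i) The set $\cD_s$ is compact. The functions $U$ and $\dep$ are locally constant on it, and so take finitely many values there.

\noindent(ii) Every $y\in M$ is joined to some $z(y)\in\cD_s$ by a path of elevation less than $U(y)+s$, whose length is bounded independently of $y$.
\end{lem}
\begin{proof}
Consider a ball on which $\osc U<s$. Two points of $\cD_s$ in this ball have the same value of $U$, since otherwise the higher one would have depth less than $s$. Any point of the ball with this value of $U$ then has the same depth as they do. This gives (i).

For (ii), let $z$ minimize $U$ on the component of $\{U<U(y)+s\}$ containing $y$. Then $z\in\cD_s$, and a piecewise geodesic path joins $y$ to $z$ in this component. After adding a short initial segment, the same path works for all points near $y$. Conclude by compactness.
\end{proof}

In this section and the next, we only use that $\alpha_t=O((\ln t)^{-3d-11})$ and that, for large $t$, the jumps have the form \eqref{gen} with the following property. There are Lipschitz functions $U_t$ converging uniformly to $U$ such that, with $K_t=C_0(\ln t)^{3/2}$,
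\begin{equation}\label{H}
\begin{gathered}
|\na U_t|\le C\sqrt{\ln t},\qquad|\partial_tU_t|\le\frac C{t\ln t},\qquad|\partial_t\na U_t|\le\frac Ct,\\
|\xi_t|\le C\alpha_tK_t,\qquad|v_t+\tfrac12\beta_t\na U_t|\le C\alpha_tK_t^3\quad\text{almost everywhere.}
\end{gathered}
\end{equation}
From now on, constants may depend on the data.

For the algorithm of \cite{AM}, take $U_t=U_{\delta_t}$. The first line follows from the standard bounds $\|\na^jH_\delta f\|_\infty\le C\delta^{-j/2}\|f\|_\infty$ for $j\le3$. For the second, the flow of a vector field $w$ moves $x$ in time $s$ to $\exp_x\xi$, with $|\xi|\le s\|w\|_\infty$ and
\begin{equation}\label{flow}
\xi=sw(x)+O\big(s^2\|w\|_\infty\|\na w\|_\infty+s^3\|w\|_\infty^3\big).
\end{equation}
We apply this with $s=\alpha_t\beta_t$ and $w=-\frac12\na\kappa_{\delta_t}(\cdot,y)$.

For the geodesic algorithm, take $U_t=U$, which is Lipschitz. By Fubini's theorem, for almost every $x$ the union of $\{x\}$ and its cut locus is $\nu$-negligible. At such a point we may differentiate under the integral, and $v_t=-\frac12\beta_t\na U$. So Corollary \ref{geo} will be proved along with the theorems.

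\step{Freezing the parameters.} Assume that $\min U=0$. For large $T$, apply Section 2 with $K=K_T$ and $W=\beta_TU_T$, where $C_0$ is large enough. Uniformly on $M$,
\[
\mu=T^{-U/c+o(1)} .
\]
Let $S_T=TK_T^{-2d-4}=T^{1-o(1)}$. On $[T,T+3S_T]$ we have $\alpha_t\le CK^{-2d-7}$ and $|v_t+\frac12\na W|\le CK^{-2d-3}$. By the choice of $\theta$, Proposition \ref{comp}(a) applies with $\eps=CK^{-2d-3}$.

For $S\le3S_T$, let $Q_S(x,\cdot)$ be the law of $X_{T+S}$ given $X_T=x$. Let $B^\varrho$ be the $\varrho$-neighborhood of a Borel set $B$. Since $\un_B\le e^{-K\rho(\cdot,B)}\le\un_{B^\varrho}+e^{-K\varrho}$, for fixed $\varrho>0$ and $n$ and for large $T$ we have
\begin{equation}\label{transfer}
Q_S(x,B)\le2P_S(x,B^\varrho)+T^{-n},\qquad P_S(x,B)\le2Q_S(x,B^\varrho)+T^{-n}.
\end{equation}

Now let $S\in[S_T/n,3S_T]$ with $n$ fixed. The function $\varphi=k_S(x,\cdot)/\mu$ equals $P_{S-\tau}(k_\tau(x,\cdot)/\mu)$. So \eqref{kernel} and \eqref{flat} give
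\begin{equation}\label{phi}
\mu\varphi\le T^{o(1)},\qquad\mu|\na\varphi|\le T^{-1+o(1)} .
\end{equation}
Fix $s>0$, integrate $\na\varphi$ along the path of Lemma \ref{depth}(ii), and multiply by $\mu(y)$. Uniformly in $x$ and $y$,
\begin{equation}\label{density}
k_S(x,y)\le T^{-(U(y)-U(z(y)))/c+o(1)}+T^{-1+s/c+o(1)} .
\end{equation}

\step{The upper bound.} Let $h(U)<s<c$, so that $\cD_s=\cM$. For $S=S_T/n$, \eqref{density} reads $k_S(x,\cdot)\le\Theta\mu+\zeta$, with $\Theta=T^{o(1)}$ and $\zeta=T^{-1+s/c+o(1)}$. Since $\mu$ is invariant and $\lambda(M)=1$, induction on $j$ gives
\[
k_{jS}(x,\cdot)\le\Theta(1+\zeta+\dots+\zeta^{j-1})\mu+\zeta^j .
\]
Choose $n$ so large that $\zeta^n\le\min\mu$ for large $T$. Then $k_{S_T}(x,y)\le T^{-U(y)/c+o(1)}$. Writing $t=T+S_T$, we deduce \eqref{rate} from \eqref{transfer} and the uniform continuity of $U$.

\step{The lower bound.} Let $r<r'<\min\{c,\osc U\}$ and $S=S_T$. By the upper bound, there is a point $y_0$ with $U(y_0)<r$ and $k_S(x,y_0)\ge1/2$. Thus $\varphi(y_0)\ge T^{-o(1)}$. Follow a minimizing geodesic from $y_0$ toward a maximum of $U$, and stop at the first point $y_1$ where $U=(r+r')/2$.

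By \eqref{phi}, $|\na\varphi|\le T^{-1+r'/c+o(1)}$ on $\{U\le r'\}$, and this is a negative power of $T$. Hence $\varphi\ge T^{-o(1)}$ on a ball $B$ around $y_1$ of small fixed radius, and $P_S(x,B)\ge T^{-r'/c-o(1)}$. For a small radius and small $\varrho$, $B^\varrho\subset\{U\ge r\}$. Apply \eqref{transfer} and let $r'$ decrease to $r$. This completes the proof of (i).

\step{Trapping when $c<h(U)$.} Choose $z_0\notin\cM$ with $\dep(z_0)>c$, and put $u=U(z_0)$ and $\ell=u+c$. By Lemma \ref{depth}(i), there is $\eta\in(0,c/8)$ such that $c+4\eta<\dep(z_0)$ and $U$ takes no value in $(u,u+4\eta]$ on $\cD_{c/2}$. Let $\Omega$ be the component of $\{U<\ell+4\eta\}$ containing $z_0$. Then $\min_\Omega U=u>0$.

We flatten the landscape outside $\Omega$. Take a smooth $\psi$ with $0\le\psi'\le1$, equal to the identity below $\ell+2\eta$ and constant above $\ell+3\eta$. On $\Omega$, set
\[
\tilde U=\psi(U),\qquad\tilde U_t=\psi(U_t),\qquad\tilde\xi_t=\psi'(U_t)\xi_t .
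\]
Outside $\Omega$, set $\tilde U=\tilde U_t=\max\psi$ and $\tilde\xi_t=0$. These data satisfy \eqref{H} for large $t$. The corresponding process $\tilde X$ has, for large $t$, the same jumps as $X$ from the points of
\[
\Omega'=\{\tilde U<\ell+\eta\}=\Omega\cap\{U<\ell+\eta\}.
\]

We claim that $h(\tilde U)\le c-\eta$. Otherwise some point $z$ has a finite depth larger than $c-\eta$ for $\tilde U$. Since $\max\tilde U\le\ell+3\eta$, this forces $u<\tilde U(z)\le u+4\eta$. As $U=\tilde U$ on $\Omega'$, we get $z\in\cD_{c/2}$, which contradicts the choice of $\eta$.

So \eqref{rate} applies to $\tilde X$ and gives $\PP[\tilde U(\tilde X_t)\ge\ell+\eta/2]\le t^{-1-\eta/(2c)+o(1)}$. Let $\chi:M\to[0,1]$ be smooth, equal to $1$ outside $\Omega'$ and to $0$ on $\{\tilde U\le\ell+2\eta/3\}$. By Dynkin's formula, the probability that $\tilde X$ is outside $\Omega'$ at some time after $T$ is at most
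\[
\EE[\chi(\tilde X_T)]+C\int_T^\infty K_t\,\PP[\tilde U(\tilde X_t)\ge\ell+\eta/2]\,dt .
\]
This is less than $1$ for large $T$, and the law of $\tilde X_T$ is absolutely continuous. Hence, from a set of positions at time $T$ of positive volume, $\tilde X$ stays in $\Omega'$ forever with positive probability. The same is then true of $X$. Finally $m_T$ has a positive density, because with positive probability there is no jump before $T$. This proves (ii). \hfill$\blacksquare$

\section{Proof of Theorem \ref{t2}}

We keep the notation of Section 3, and put $u_0=0$ and $A_0=\{U<r\}$. By Lemma \ref{depth} there is $s<c$ with $\cD_s=\cD_c$. Take $r$ such that $s+r<c$ and $2r<|u_i-u_j|$ for $0\le i<j\le n$. Below, $\eta>0$ is a constant which may decrease from line to line.

For $S\in[S_T/2,3S_T]$ we have
\begin{align}
P_S\big(x,M\setminus\textstyle\bigcup_jA_j\big)&\le T^{-\eta}&&\text{for all }x,\label{c1}\\
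P_S(x,A_j)&\le T^{-\eta}&&\text{if }U(x)\le u_j-r,\label{c2}\\
\osc_{A_i}P_S\un_{A_i}&\le T^{-\eta}&&\text{for }i\ge1.\label{c3}
\end{align}
For \eqref{c1}, note that $U(y)-U(z(y))<r$ implies $y\in\bigcup_jA_j$, because $s+r<c$, and use \eqref{density}. This argument also applies to any smaller value of $r$. The bound \eqref{c2} follows from \eqref{kernel}. For \eqref{c3}, use \eqref{flat}: the points of $A_i$ are joined by paths of bounded length in a compact subset of $\Omega_i$, on which $U\le u_i+c-\eta$.

Combining \eqref{transfer} with \eqref{c1} for $r/2$ and $r/4$, we see that \eqref{c1} and \eqref{c2} hold for $Q_S$. We also see that each of $Q_S(x,A_j)$ and $P_S(x,A_j)$ is at most twice the other plus $T^{-\eta}$.

Fix $i\ge1$ and $S=S_T$, and let $q=\mu[\un_{A_i}(I-P_S)\un_{A_i}]/\mu[A_i]$. We claim that
\begin{equation}\label{cap}
\min\{1/4,\ S\gamma_i(T)/8\}\le q\le S\gamma_i(T)+T^{-\eta}.
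\end{equation}
If $f$ is admissible in the definition of $\gamma_i$, then
\[
\mu\big[\un_{A_i}P_S\un_{\{U\le u_i-r\}}\big]\le\iint(f(x)-f(y))^2\,\mu(dx)P_S(x,dy)=2\mu[f(I-P_S)f]\le S\mu[|\na f|^2].
\]
With \eqref{c1} and \eqref{c2}, this gives the upper bound.

For the lower bound, assume that $q\le1/4$ and take $f=P_{S/2}\un_{A_i}$. By the spectral theorem and the inequality $xe^{-x}\le1-e^{-x}$, we have $S\mu[|\na f|^2]\le2q\mu[A_i]$. The spectral theorem also shows that the $\mu$-average of $f$ over $A_i$ is at least $1-q$. By \eqref{c3} and \eqref{c2}, the truncation of $2f-1/4$ to $[0,1]$ is admissible. Hence $\gamma_i(T)\le8q/S$, and \eqref{cap} is proved.

Consequently, for all $x\in A_i$,
\begin{equation}\label{exit}
C^{-1}\min\{1,S_T\gamma_i(T)\}-T^{-\eta}\le Q_{S_T}(x,M\setminus A_i)\le CS_T\gamma_i(T)+T^{-\eta}.
\end{equation}
Define $T_{k+1}=T_k+S_{T_k}$, starting from a large $T_0$. Then $\sum_kT_k^{-\eta}<\infty$. Moreover $\sum_kS_{T_k}\gamma_i(T_k)$ and $\int^\infty\gamma_i(t)\,dt$ converge or diverge together, because $\beta_tU_t$ varies by a bounded amount on $[T_k,T_{k+1}]$.

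If $\int^\infty\gamma_i<\infty$ for some $i$, then \eqref{exit} shows that, with positive probability, $X_{T_k}\in A_i$ for all large $k$. So $X$ does not find $\cM$.

Suppose that all the integrals diverge. By \eqref{c1}, \eqref{c2} and the Borel--Cantelli lemma, $X_{T_k}$ almost surely belongs to $\bigcup_jA_j$ for large $k$, and eventually never moves to a set with a higher bottom. It therefore ends up in a single $A_j$, and \eqref{exit} forces $j=0$. For $t\in[T_{k+1},T_{k+2}]$, use the window starting at $T_k$. By \eqref{c2}, and \eqref{c1} for arbitrarily small $r$, we conclude that $X$ finds $\cM$.

It remains to exhibit both alternatives. On the circle, take a smooth function $V$ with two flat bottoms at heights $0$ and $u_1>0$, separated by two flat tops at height $\ell$, and monotone in between. Take a smooth $\chi\ge0$ equal to $0$ on the bottoms and to $1$ on the tops. On the flat torus $(\RR/2\pi\mathbb Z)^d$, let
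\[
\kappa(x,y)=U(x)=V(x_1)+\chi(x_1)\sum_{j=2}^d(1-\cos x_j).
\]
There is one critical well, $h(U)=\ell-u_1$, and $\beta_t(U_{\delta_t}-U)$ is bounded.

The denominator of $\gamma_1$ is of order $e^{-\beta u_1}$. The numerator is of order $\beta^{-(d-1)/2}e^{-\beta\ell}$. For its upper bound, use a fixed function of $x_1$ which varies only on the tops. For its lower bound, use the Cauchy--Schwarz inequality on the lines where $(x_2,\dots,x_d)$ is fixed and of norm at most $\beta^{-1/2}$. Thus $\gamma_1(t)\asymp t^{-1}(\ln t)^{-(d-1)/2}$, and $X$ finds $\cM$ exactly when $d\le3$. \hfill$\blacksquare$

\section{Proof of Theorem \ref{t3}}

A smooth potential can have infinitely many critical components. The following form of Sard's theorem replaces the finiteness assumption which is usual in Freidlin--Wentzell theory.

\begin{lem}\label{sard}
Let $F$ be a smooth map from a Riemannian manifold to a Euclidean space. Let $g$ be a function such that $|g(p(1))-g(p(0))|\le\int_0^1|F(p)|\,|\dot p|$ for every $C^1$ path $p$. Then $g(\{F=0\})$ is Lebesgue-negligible.
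\end{lem}
\begin{proof}
We use induction on the dimension $n$, the case $n=0$ being clear, and work in a compact part of a chart. Consider the points where $F$ and its derivatives of order at most $n$ vanish. They are covered by $O(\eps^{-n})$ cubes of side $\eps$, on each of which $\osc g=O(\eps^{n+2})$. So their image is negligible. At any other zero of $F$, some derivative of a component of $F$ vanishes and has a nonzero gradient. These zeros lie on countably many smooth hypersurfaces, to which the induction hypothesis applies.
\end{proof}

\begin{pro}\label{LD}
Let $\cK$ be a compact subset of $C^\infty(M)$, and let $R,\eta>0$. There is $\eps>0$ with the following property. Let $U\in\cK$, $\beta\ge1/\eps$, $\sigma\in[0,R]$ and $u\in\RR$. Assume that every point $y$ is joined to $\{U\le u\}$ by a path of elevation at most $U(y)+\sigma$. Let $X$ be a process with jumps \eqref{gen}, defined for $|t|\le e^{\beta(\sigma+\eta)}$, such that
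\[
\alpha_t\beta^2\le\eps,\qquad|\xi_t|\le R\alpha_t\beta,\qquad|v_t+\tfrac12\beta\na U|\le\eps\beta .
\]
Then $\PP[U(X_0)\ge u']\le e^{-\beta(u'-u-\eta)}$ for all $u'$.
\end{pro}
\begin{proof}
Suppose not, and take counterexamples with $\eps\to0$. Along a subsequence, the potentials and the numbers $\sigma,u,u'$ converge. We keep the same letters for their limits. Fix a rational $s^*\in(\sigma,\sigma+\eta)$. The assumption on paths gives
\begin{equation}\label{top}
\dep(z)\ge s^*\ \Longrightarrow\ U(z)\le u .
\end{equation}

\step{Step 1: rate functions.} Put $Z_t=X_{t/\beta}$. Consider the continuous function
\[
I_t(x,y)=\min\Big\{\tfrac12\int_0^t|\dot p+\tfrac12\na U(p)|^2:\ p(0)=x,\ p(t)=y\Big\}.
\]
The diffusion with generator $\frac1{2\beta}\Delta-\frac12\langle\na U,\na\cdot\rangle$ satisfies at time $t$ a large deviation principle with speed $\beta$ and rate $I_t(x,\cdot)$, uniformly in its starting point $x$ \cite{FW}. Apply Proposition \ref{comp}(b) with $W=\beta U$ and $K$ a large multiple of $\beta$; its error parameter is $o(\beta)$. With Varadhan's lemma, we get for every Lipschitz $\psi$ and fixed $t>0$, uniformly in $a$ and $x$,
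\begin{equation}\label{laplace}
\beta^{-1}\ln\EE[e^{\beta\psi(Z_{a+t})}\mid Z_a=x]\ \longrightarrow\ \max_y\big(\psi(y)-I_t(x,y)\big).
\end{equation}

For rational $s\in(0,s^*]$, let $w_s(a)=\frac12e^{-\beta s}\exp(-|a|e^{-\beta s})$, and define
\[
G_s=\int w_s(a)\,\mathrm{Law}(Z_a)\,da,\qquad F_{s,t}=\int w_s(a)\,\mathrm{Law}(Z_a,Z_{a+t})\,da .
\]
The weight of the times at which $Z$ is not defined is smaller than any exponential in $\beta$, and we omit the corresponding errors. The first marginal of $F_{s,t}$ is $G_s$. The second has a density $1+O(e^{-\beta s})$ with respect to $G_s$.

Along a further subsequence, every $G_s$ satisfies a large deviation principle, with a rate function $V_s\ge0$ \cite[Lemma 4.1.23]{DZ}. By \eqref{laplace} and Bryc's inverse Varadhan lemma \cite[Section 4.4]{DZ}, $F_{s,t}$ satisfies one with rate $V_s(x)+I_t(x,y)$. Comparing the marginals gives $V_s(y)\le V_s(x)+I_t(x,y)$.

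Put $g_s=V_s-U$. Reversing paths shows that $I_t(x,y)-I_t(y,x)=U(y)-U(x)$, and therefore
\[
g_s(y)-g_s(x)\le I_t(y,x)\qquad\text{for all }t>0 .
\]
In particular $g_s$ is nondecreasing along the flow $\phi_t$ of $-\frac12\na U$. Running a path at a speed close to $\frac12|\na U|$ shows that $g_s$ satisfies the hypothesis of Lemma \ref{sard} with $F=\na U$. So $g_s$ is Lipschitz, and its values at the critical points of $U$ form a negligible set.

Finally, if $p$ is a minimizer for $I_t(x,y)$ and $t_1\in[0,t]$, the rate of $F_{s,t}$ at $(x,y)$ equals
\begin{equation}\label{split}
g_s(x)+U(p(t_1))+\tfrac12\int_0^{t_1}|\dot p-\tfrac12\na U(p)|^2+\tfrac12\int_{t_1}^t|\dot p+\tfrac12\na U(p)|^2 .
\end{equation}

\step{Step 2: $g_s$ attains its minimum at a point of $\cD_s$.} This is clear if $g_s$ is constant. Otherwise choose $a\in(\min g_s,\max g_s)$ which is not the value of $g_s$ at a critical point of $U$. Put $A=\{g_s<a\}$ and $\omega=\min_{\partial A}U$. The limit points of the flow are critical. By compactness, there is thus $t_0$ such that $g_s\circ\phi_{t_0}>a$ on $\{g_s=a\}$. Take $t=2t_0$.

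Let $x\in\partial A$ satisfy $U(x)=\omega$. The pair $(x,\phi_t(x))$ has rate $a+\omega$ and lies in the closure of the open set $A\times\{g_s>a\}$. Hence
\[
F_{s,t}[A\times A^c]\ge e^{-\beta(a+\omega+o(1))}.
\]

On the other hand, the rate is strictly larger than $a+\omega$ on the compact set $A^c\times\bar A$. Indeed, a minimizer from $x\in A^c$ to $y\in\bar A$ meets $\partial A$ at some time $t_1$. If \eqref{split} were at most $a+\omega$, we would have $g_s(x)=a$, $x=\phi_{t_1}(p(t_1))$ and $y=\phi_{t-t_1}(p(t_1))$. One of these two durations is at least $t_0$. So $g_s(x)>a$ or $g_s(y)>a$, a contradiction.

The difference between the fluxes out of $A$ and into $A$ is therefore at least $e^{-\beta(a+\omega+o(1))}$. It is also the difference of the two marginals of $F_{s,t}$ on $A$, which is $O(e^{-\beta s}G_s[A])$. If $z_a$ minimizes $U$ on $\bar A$, we deduce that
\[
s+\min g_s+U(z_a)\le a+\omega .
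\]
Any path from $z_a$ to a lower point meets $\partial A$, so $\dep(z_a)\ge s-(a-\min g_s)$. Let $a$ decrease to $\min g_s$. By Lemma \ref{depth}(i), any limit point of $z_a$ is as required.

\step{Step 3: passing to short time scales.} Put $\Gamma(s)=\min g_s$. By Step 2 and \eqref{top}, $\Gamma(s^*)\ge-u$. For $s<s'$ we have $w_s\le e^{\beta(s'-s)}w_{s'}$, and hence
\begin{equation}\label{lip}
\Gamma(s)\ge\Gamma(s')-(s'-s).
\end{equation}

We claim that $\Gamma(s)\ge\Gamma(s')$ if no point has its depth in $[s,s']$. Let $z$ be given by Step 2 for $s$, and choose $s''$ with $s'<s''<\dep(z)$. Let $\Omega$ be the component of $\{U<U(z)+s''\}$ containing $z$, so that $U\ge U(z)$ on $\Omega$. For $1\le j\le N=\lfloor e^{\beta s'}\rfloor$,
\[
\PP[Z_a\in\Omega]\le\PP[Z_{a+j}\in\Omega]+\sum_{i=0}^{N-1}\PP[Z_{a+i}\in\Omega,\ Z_{a+i+1}\notin\Omega].
\]
Average over $j$ and integrate against $w_s$. Since $\sum_{j=0}^Nw_s(\cdot-j)\le CNw_{s'}$, we get
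\[
G_s[\Omega]\le CG_{s'}[\Omega]+CNF_{s',1}[\Omega\times\Omega^c].
\]
The left side is at least $e^{-\beta(\Gamma(s)+U(z)+o(1))}$. By \eqref{split} and $s''>s'$, the right side is at most $e^{-\beta(\Gamma(s')+U(z)-o(1))}$. This proves the claim.

There are finitely many depths in $[s,s^*]$. Cover them by intervals of small total length, use \eqref{lip} on these intervals and the claim between them. We obtain $\Gamma(s)\ge-u$, that is, $V_s\ge U-u$, for every rational $s\in(0,s^*]$.

Finally let $\eta'>0$. Dynkin's formula on $[a,0]$ for a smooth cutoff function, averaged over $a\in[-1,0]$, gives
\begin{align*}
\PP[U(Z_0)\ge u'-\eta']&\le C\int_{-1}^0\PP[U(Z_a)\ge u'-2\eta']\,da\\
&\le Ce^{\beta s}G_s[U\ge u'-2\eta']\le e^{-\beta(u'-u-2\eta'-s-o(1))}.
\end{align*}
For $2\eta'+s<\eta$, this contradicts the choice of the counterexamples.
\end{proof}

\step{Proof of Theorem \ref{t3}(i).} For $j\ge1$, let $\cK_j$ be the closure in $C^\infty(M)$ of
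\[
\{H_\delta f:\ \|f\|_\infty\le j,\ 1/j\le\delta\le1\}.
\]
This set is compact. Consider costs with $\|\kappa\|_\infty\le j$, constants $c\in[1/j,j]$ and $\sigma\le c-2/j$, and schemes with $|\delta'_t|\le1/t$ and $1/j\le\delta_t\le1$ on $[0,2T]$.

The window $|t-T|\le e^{\beta_T(\sigma+1/j)}$ has half-length at most $(1+T)^{1-1/j^2}$. On this window, $\alpha_t\beta_T^2\to0$ as $T\to\infty$. By \eqref{flow}, $|\xi_t|/(\alpha_t\beta_T)$ and $|v_t+\frac12\beta_T\na U_{\delta_T}|$ are bounded there by a constant $R_j\ge j$. Hence there is $T_j$, depending only on $M$, $\alpha$ and $j$, such that for $T\ge T_j$ Proposition \ref{LD} applies to $X_{T+\cdot}$, with the potential $U_{\delta_T}\in\cK_j$, $\beta=\beta_T$ and $\eta=1/j$.

We may assume that $T_j$ increases to infinity. Choose a scheme $\delta_t\le1$ decreasing to $0$, with $|\delta_t'|\le1/t$ and $\delta_t\ge1/j$ for $t\le2T_{j+1}$.

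Now fix $\kappa$, $\nu$ and $h(U)<\sigma<c$. By Lemma \ref{depth}(ii) and the uniform convergence of $U_\delta$ to $U$, the assumption on paths holds for $U_{\delta_T}$ when $T$ is large, with $u=\min U+\|U_{\delta_T}-U\|_\infty$. Applying the proposition for $T\in[T_j,T_{j+1}]$ and letting $j\to\infty$ gives \eqref{rate}.

If $\kappa$ is smooth and $\delta_t\to0$, then $\kappa_{\delta_t}(\cdot,y)\to\kappa(\cdot,y)$ in $C^2$, uniformly in $y$. The proposition then applies directly, with $\cK=\{U\}$ and any small $\eta$. \hfill$\blacksquare$

\step{Proof of Theorem \ref{t3}(ii).} Let $M=\RR/4\mathbb Z$. Take $U$ smooth and even, with $U'>0$ on $(0,1)$, $U'<0$ on $(1,2)$ and $U(0)<U(2)$. Then $\cM=\{0\}$ and $h(U)=U(1)-U(2)$. Take $\chi$ smooth, with $\chi'=1$ on $[-1,1]$ and $\chi'=0$ on $E=[3/2,5/2]$. With a constant $A$ to be chosen, let
\[
\kappa(x,y)=U(x)+A\cos(\pi y/2)\chi(x),
\]
and let $\nu$ be uniform on $\{0,2\}$.

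Write $\beta=\beta_T$ and $L_t=\frac12\Delta+J_t$. For a fixed smooth $\psi$, \eqref{flow} gives, uniformly for $t\in[T,2T]$,
\begin{gather*}
L_te^{\beta\psi}=\beta^2e^{\beta\psi}\big(\cH(x,\psi')+o(1)\big),\\
\cH(x,p)=\frac{p^2}2+\frac1\vartheta\Big(e^{-\vartheta pU'(x)/2}\cosh\frac{\vartheta Ap\chi'(x)}2-1\Big).
\end{gather*}

The non-global well is a trap. Take $\psi=a(U-U(2))$, with $a\in(0,1)$ so small that $\cH(x,\psi')<0$ on $E\setminus\{2\}$. This choice does not depend on $A$. Put $\eps=(\psi(3/2)-\psi(7/4))/4$ and $S=e^{3\eps\beta}$. Since $3\eps<h(U)\le c$, we have $S=o(T)$. On $E$, $L_te^{\beta\psi}\le C\beta^2e^{\beta\psi(7/4)}$ for large $T$. By Dynkin's formula, a process which is in $[7/4,9/4]$ at some time of $[T,T+S]$ leaves $E$ before time $T+S$ with probability at most $C\beta^2Se^{-4\eps\beta}$, which tends to $0$.

The global well is not a trap. Choose $A$ so large that $\cH(x,\pm\eps)\ge\eps^2/2$ on $[-1,1]$. For $1\le|x|\le2$, the inequality $\cH(x,\eps\,\mathrm{sign}\,x)\ge\eps^2/2$ holds because $xU'(x)\le0$. Therefore $L_t\cosh(\eps\beta x)\ge1$ on $[-7/4,7/4]$ for large $T$. By Dynkin's formula and Markov's inequality, from any position at time $T$ the process visits $[7/4,9/4]$ before time $T+S$ with probability at least $1-e^{2\eps\beta}/S$, which tends to $1$.

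The strong Markov property now gives $m_{T+S}[E]\to1$, and $T+S$ covers all large times. We can take $\cN=M\setminus E$. \hfill$\blacksquare$

\begin{thebibliography}{99}

\bibitem{AM} M. Arnaudon and L. Miclo. A stochastic algorithm finding generalized means on compact manifolds. \emph{Stochastic Process. Appl.} 124 (2014). arXiv:1305.6295.

\bibitem{AM2} M. Arnaudon and L. Miclo. A stochastic algorithm finding $p$-means on the circle. \emph{Bernoulli} 22 (2016), 2237--2300.

\bibitem{BG} L. Boccardo and T. Gallou\"et. Non-linear elliptic and parabolic equations involving measure data. \emph{J. Funct. Anal.} 87 (1989), 149--169.

\bibitem{BJ} K. Bogdan and T. Jakubowski. Estimates of heat kernel of fractional Laplacian perturbed by gradient operators. \emph{Comm. Math. Phys.} 271 (2007), 179--198.

\bibitem{CK} D. P. Connors and P. R. Kumar. Simulated annealing type Markov chains and their order balance equations. \emph{SIAM J. Control Optim.} 27 (1989), 1440--1461.

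\bibitem{DZ} A. Dembo and O. Zeitouni. \emph{Large Deviations Techniques and Applications}, second edition. Springer, 1998.

\bibitem{FFR} A. Fathi, A. Figalli and L. Rifford. On the Hausdorff dimension of the Mather quotient. \emph{Comm. Pure Appl. Math.} 62 (2009), 445--500.

\bibitem{FW} M. I. Freidlin and A. D. Wentzell. \emph{Random Perturbations of Dynamical Systems}, third edition. Springer, 2012.

\bibitem{GGR} S. Gadat, I. Gavra and L. Risser. How to compute the barycenter of a weighted graph. arXiv:1605.04148.

\bibitem{Ha} B. Hajek. Cooling schedules for optimal annealing. \emph{Math. Oper. Res.} 13 (1988), 311--329.

\bibitem{HKS} R. A. Holley, S. Kusuoka and D. W. Stroock. Asymptotics of the spectral gap with applications to the theory of simulated annealing. \emph{J. Funct. Anal.} 83 (1989), 333--347.

\bibitem{HS} C.-R. Hwang and S.-J. Sheu. Large-time behavior of perturbed diffusion Markov processes with applications to the second eigenvalue problem for Fokker--Planck operators and simulated annealing. \emph{Acta Appl. Math.} 19 (1990), 253--295.

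\bibitem{Ku} H. J. Kushner. Asymptotic global behavior for stochastic approximation and diffusions with slowly decreasing noise effects: global minimization via Monte Carlo. \emph{SIAM J. Appl. Math.} 47 (1987), 169--185.

\bibitem{Li} G. M. Lieberman. \emph{Second Order Parabolic Differential Equations}. World Scientific, 1996.

\bibitem{Mi} L. Miclo. Une \'etude des algorithmes de recuit simul\'e sous-admissibles. \emph{Ann. Fac. Sci. Toulouse Math.} (6) 4 (1995), 819--877.

\bibitem{Mo} J. Moser. A Harnack inequality for parabolic differential equations. \emph{Comm. Pure Appl. Math.} 17 (1964), 101--134.

\bibitem{TZ} W. Tang and X. Y. Zhou. Simulated annealing from continuum to discretization: a convergence analysis via the Eyring--Kramers law. arXiv:2102.02339.

\bibitem{TVW} E. Thiede, B. Van Koten and J. Weare. Sharp entrywise perturbation bounds for Markov chains. \emph{SIAM J. Matrix Anal. Appl.} 36 (2015), 917--941.

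\bibitem{WZ} Y. Wang and L. Zhu. Non-convex optimization in singular loss landscapes: selection of minimizers and simulated annealing. arXiv:2612.04186.

\end{thebibliography}

\end{document}
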